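# Recovering Graphs With Small Determinants From Few Matrix–Vector Products, and Applications to Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph class has *small determinants* if the $k\times k$ submatrices of its adjacency matrices have determinant at most $k^{o(k)}$ in absolute value. Every hereditary class with sparse signed tree models has this property. So does every semilinear class, such as those of bounded boxicity or bounded interval number. We show that, for every $\varepsilon>0$, an $n$-vertex graph from such a class can be recovered exactly, with high probability, from the products of its adjacency matrix with $O(n^\varepsilon)$ random vectors chosen in advance. The decoder runs in time $O(n^{1+\varepsilon})$ and returns a sparse factorization of the matrix.

On every class with small determinants, and without any witness or geometric representation, we obtain randomized algorithms for

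- All-Pairs Shortest Path, and multiplication of the adjacency matrix by an arbitrary matrix, in time $O(n^{2+\varepsilon})$;
- fully dynamic exact Single-Source Shortest Path with $O(n^\varepsilon)$ worst-case update time and $O(n^{1+\varepsilon})$ query time and space.

Signed tree models cannot give these results: some semilinear classes need $n^{2-\varepsilon}$ transversal pairs.

## 1 Introduction

A dense graph with a sparse encoding can often be searched in much less time than it takes to list its edges. Bonnet, Geniet, Kim, and Moon [8] showed this for *signed tree models*: a model with $b$ transversal pairs yields a shortest-path tree in time $O(b\log n)$. The difficulty is to obtain the encoding. They did so for bounded twin-width, and asked on which classes it can be done efficiently. Bonnet, Duron, Pilipczuk, Sokołowski, and Toruńczyk [7] then solved All-Pairs Shortest Path (APSP) in optimal time $O(n^2)$ on classes of linear neighborhood complexity.

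Both algorithms work by finding vertices with almost the same neighborhood. Many simple graphs have no such vertices. Consider the graph $H_{t,r}$ on $[r]^t$ in which two distinct tuples are adjacent if they agree in some coordinate. For fixed $t\geqslant2$, any two neighborhoods differ in $\Omega(n^{1-1/t})$ vertices. In fact, no good signed tree model exists.

**Proposition 1.** *For fixed $t\geqslant 2$, every signed tree model of $H_{t,r}$ has $\Omega(n^{2-1/t})$ transversal pairs, where $n=r^t$.*

As $H_{2,r}$ is a 2-track interval graph, this answers [8, Question 6] negatively, with one of the candidates proposed there. We therefore use a different encoding.

A *$\tau$-factorization* of a matrix $M$ is an identity $M=UV$, where $U$ is an integer matrix whose rows have $\ell_1$-norm at most $\tau$, and $V$ is a 0/1 matrix with at most $\tau$ ones per column. In graph terms, every neighborhood is a signed sum of at most $\tau$ sets, taken from a family that covers each vertex at most $\tau$ times.

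A class $\mathcal C$ has *small determinants* if, for every $\varepsilon>0$, there is a constant $c_\varepsilon$ such that
$$|\det B|\leqslant (c_\varepsilon k^{\varepsilon})^k$$
for every $k$ and every $k\times k$ submatrix $B$ of an adjacency matrix of a graph in $\mathcal C$. By Lemma 6, this covers:

- every hereditary class whose graphs have signed tree models with $n^{1+o(1)}$ transversal pairs, hence the classes of bounded twin-width, merge-width, or symmetric difference, those of almost linear neighborhood complexity [8], and all monadically dependent classes [12];
- every semilinear class, hence graphs of bounded boxicity, bounded interval number, or bounded track number, and comparability graphs of posets of bounded dimension;
- every hereditary class of energy $n^{1+o(1)}$, the energy being the sum of the absolute values of the eigenvalues.

Our main result computes a sparse factorization for all these classes in time almost linear in the number of *vertices*. The algorithm sees the graph only through a few non-adaptive matrix–vector products.

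**Theorem 2.** *Let $\mathcal C$ be a class with small determinants and let $\varepsilon>0$. There is a randomized $O(n^{1+\varepsilon})$-time algorithm that behaves as follows for every $n$-vertex $G\in\mathcal C$ with adjacency matrix $M$. Knowing only $n$, it chooses an $n\times O(n^\varepsilon)$ integer matrix $R$ with $O(\log n)$-bit entries. It then receives $MR$ and, with high probability, outputs an $O(n^\varepsilon)$-factorization of $M$.*

The hypothesis cannot be weakened on hereditary classes: without it, the requested output does not exist for some $\varepsilon$ (Lemma 6). Since $MR$ is easy to compute from adjacency lists, we get the following.

**Theorem 3.** *Let $\mathcal C$ be a class with small determinants and let $\varepsilon>0$. With high probability, an $n$-vertex $m$-edge graph of $\mathcal C$ can be preprocessed in time $O((n+m)n^\varepsilon)$ so that each of the following takes time $O(n^{1+\varepsilon})$:*

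1. *computing a shortest-path tree from a given source;*
2. *multiplying the adjacency matrix by a vector over any abelian group.*

*In particular, APSP and multiplication by an arbitrary $n\times n$ matrix take time $O(n^{2+\varepsilon})$. Triangles can be counted in time $O((n+m)n^\varepsilon)$.*

To our knowledge, these bounds were not known for bounded boxicity or bounded interval number unless a representation was supplied. Finding one is NP-hard already for boxicity 2 [17] and interval number 2 [27].

Since $MR$ is linear in $M$, it is also easy to maintain.

**Theorem 4.** *Let $\mathcal C$ be a class with small determinants and let $\varepsilon>0$. An initially edgeless $n$-vertex graph can be maintained under edge insertions and deletions in space $O(n^{1+\varepsilon})$, with $O(n^{1+\varepsilon})$ initialization time and $O(n^\varepsilon)$ worst-case update time. Whenever the current graph is in $\mathcal C$, a shortest-path tree from any source can be computed in time $O(n^{1+\varepsilon})$, with high probability.*

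For comparison, [8] gives $O(n)$ amortized update time and $O(n\log n)$ query time on classes of bounded twin-width. In Theorem 4 the graph may be arbitrary between queries, and its edges are never stored. It is thus also a single-pass algorithm for dynamic streams.

The decoder of Theorem 2 reconstructs $M$ on larger and larger random sets of rows. We show that, up to few errors in total, the new rows are Boolean functions of few known rows. For each new row, we find such a function in time $n^\varepsilon$ from the corresponding row of $MR$. Most columns then contain few errors, and these are located by sparse recovery. Each round makes the representation polynomially denser, so we follow it with a recompression step whose output is sparse regardless of its input.

Both the error bound and the recompression come from one packing inequality, Lemma 11. It says that if every row selects a subset of its ones that no other row meets substantially, then the selected sets have almost linear total size.

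**Related work.** Low-crossing orders, introduced by Welzl [26], and related distance-based methods give fast matrix–vector products and APSP for classes of low VC density [3, 7, 9, 16]. For VC density $\rho$, the bound for APSP in [7] is $O(n^{3-1/\rho})$. This is better than ours when $\rho=1$, but is not almost quadratic when $\rho>1$. When coordinates are given, range searching provides sparse encodings of semilinear graphs [10] and fast APSP for several geometric classes [11].

Linear sketches of graphs were developed by Ahn, Guha, and McGregor [1]. Becker et al. [6] reconstruct graphs of bounded degeneracy from short vertex messages by peeling, and we treat columns with few errors in the same way. Montealegre et al. [21] show that logarithmic-size fingerprints identify the graphs of any hereditary factorial class, but their decoder searches through the class. The point of Theorem 2 is the decoding time. Numerical algorithms recover matrices from products when a hierarchy [19] or a sparsity pattern [22] is known beforehand.

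Matoušek, Nikolov, and Talwar [20] related determinants, hereditary discrepancy, and the factorization norm $\gamma_2$. Larsen [18] showed that large discrepancy rules out sparse factorizations with small coefficients. Goh and Hatami [14] decompose any 0/1 matrix into $2^{O(\gamma_2^7)}\log^2n$ signed blocky matrices, a bound that is trivial once $\gamma_2$ is logarithmic. The closest relatives of Lemma 11 are the density bounds for biclique-free matrices of small $\gamma_2$ norm [5, 25]. Our proof of it uses the random-walk method of Arora, Barak, and Steurer [4], in the regime studied by Steurer [24].

**Open questions and further work.** Our constants depend badly on $\varepsilon$, and the algorithms are Monte Carlo.

**Question 1.** Can $n^\varepsilon$ be replaced by a power of $\log n$ in Theorem 2 for semilinear classes? Can the algorithm be derandomized?

Heredity is essential to our treatment of signed tree models. In particular, bounded sd-degeneracy, which is not hereditary, is not covered.

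**Question 2.** Can APSP be solved in time $n^{2+o(1)}$, without a witness, on every graph that has a sparse signed tree model?

**Organization of the paper.** Section 2 collects the background. Section 3 proves the packing inequality, and Section 4 gives a data structure for querying sparse representations. Section 5 contains the recompression and the error bound. We prove Theorem 2 in Section 6, Theorems 3 and 4 in Section 7, and Proposition 1 in Section 8.

## 2 Preliminaries

Graphs are unweighted and undirected, with vertex set $[n]=\{1,\dots,n\}$. We write $M[X,Y]$ for a submatrix, and view a row $x$ as the function $x(y)=M[x,y]$. Logarithms written $\log$ are in base 2.

*With high probability* means with probability at least $1-n^{-c}$, for an arbitrary constant $c$ fixed in advance. We make polynomially many calls to randomized subroutines and leave the union bounds over these calls implicit. Algorithms run on a word RAM and are aborted if they exceed their time bound. Group operations have unit cost. We assume that $n$ is large in terms of all fixed parameters. For smaller $n$, Theorem 2 holds with $R$ the identity.

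### 2.1 Signed tree models and interval biclique partitions

An *interval biclique partition* of a graph consists of a vertex order and a partition of the edges into bicliques whose sides are intervals. We need only one fact about signed tree models: a model with $b$ transversal pairs yields an interval biclique partition with $O(b)$ bicliques [8, Theorem 1].

The *mixed difference* of a matrix $B$ is the matrix with entries
$$B[i,j]-B[i-1,j]-B[i,j-1]+B[i-1,j-1],$$
where entries with index 0 are zero. If $B$ is square, this operation preserves the determinant. Suppose that $B$ is a submatrix of an adjacency matrix, ordered along an interval biclique partition with $b$ bicliques. Its ones then split into at most $2b$ contiguous rectangles. Hence the absolute values of the entries of its mixed difference sum to at most $8b$.

### 2.2 The factorization norm

The norm $\gamma_2(A)$ is the minimum, over real factorizations $A=UV$, of the largest Euclidean norm of a row of $U$ times the largest Euclidean norm of a column of $V$. We use the following standard facts; see [20].

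- It does not increase when rows or columns are deleted, repeated, or permuted.
- It is submultiplicative under entrywise products.
- It is $O(\log n)$ for the $n\times n$ triangular all-ones matrix.
- For probability vectors $\mu,\nu$, the matrix with entries $\sqrt{\mu(x)\nu(y)}A[x,y]$ has trace norm at most $\gamma_2(A)$. The trace norm $\|\cdot\|_*$ is the sum of the singular values.

**Theorem 5** (Matoušek, Nikolov, Talwar [20]). *Let $A$ have at most $n$ rows and columns, and let $D$ be the maximum of $|\det B|^{1/k}$ over all $k$ and all $k\times k$ submatrices $B$ of $A$. Then $D\leqslant\gamma_2(A)\leqslant O(\log n)\cdot D$.*

### 2.3 Classes with small determinants

A class is *semilinear* if, for some constant $t$, each of its graphs has real vertex labels $a_i(x),b_i(x)$, $i\in[t]$, such that adjacency of distinct $x,y$ is a Boolean function of the $t$ comparisons $a_i(x)<b_i(y)$.

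**Lemma 6.** *A hereditary class has small determinants in each of the following cases:*

1. *its $n$-vertex graphs have signed tree models, or interval biclique partitions, of size $n^{1+o(1)}$;*
2. *they have energy at most $n^{1+o(1)}$;*
3. *their adjacency matrices have $O(n^\varepsilon)$-factorizations for every $\varepsilon>0$;*
4. *the class is semilinear.*

*Proof.* A $k\times k$ submatrix $B$ lies in the adjacency matrix $A$ of an induced subgraph on at most $2k$ vertices.

In case 1, this subgraph has an interval biclique partition with $b\leqslant k^{1+o(1)}$ bicliques. A determinant is at most the product of the $\ell_1$-norms of the rows. Applying this to the mixed difference gives $|\det B|\leqslant(8b/k)^k$.

In case 2, we have $|\det B|^{1/k}\leqslant\|B\|_*/k\leqslant\|A\|_*/k$, and $\|A\|_*$ is the energy.

In the last two cases it suffices, by Theorem 5, to bound $\gamma_2(A)$. A $\tau$-factorization gives $\gamma_2(A)\leqslant\tau^2$. In case 4, $A$ is an entrywise multilinear polynomial, with bounded coefficients, in the identity matrix and $t$ comparison matrices. Each comparison matrix is obtained from a triangular matrix by selecting rows and columns, possibly with repetition. Thus $\gamma_2(A)=O(\log^t(2k))$. ∎

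A list $\Lambda$ of rows partitions a set $Y$ of columns into *cells*, the maximal nonempty sets on which every row of $\Lambda$ is constant. Each cell is named by its *pattern* in $\{0,1\}^\Lambda$. The list is *shattered* if all patterns occur. A function on $Y$ is *determined by* $\Lambda$ if it is constant on each cell, and a subset of $Y$ is determined by $\Lambda$ if its indicator is. We store such a function as $\Lambda$ together with one value per cell. The same terms apply with rows and columns exchanged.

**Lemma 7.** *If $\mathcal C$ has small determinants, then its adjacency matrices satisfy $\gamma_2(M)\leqslant n^{o(1)}$. Moreover, there is a constant $d\geqslant1$ such that no $d+1$ rows or columns are shattered. Hence $k$ rows or columns define at most $(k+1)^d$ cells.*

*Proof.* The first claim follows from Theorem 5. If $k$ rows are shattered, then every nonsingular $k\times k$ 0/1 matrix occurs as a submatrix, up to column order. When $k+1$ is a power of two, a Hadamard matrix of order $k+1$ yields such a matrix with determinant $\pm2^{-k}(k+1)^{(k+1)/2}$. This bounds $k$. The last claim is the Sauer–Shelah lemma. ∎

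From now on we fix $\mathcal C$ and $d$, and $M$ is the adjacency matrix of an $n$-vertex graph of $\mathcal C$.

### 2.4 Random samples and probes

The next lemma is a standard leave-one-out argument; compare [13].

**Lemma 8.** *Let $X$ be a nonempty finite set, and let $\varphi(x,Z)\geqslant0$ be defined for $x\in X$ and $Z\subseteq X$. Suppose that $\varphi$ is non-increasing in $Z$, vanishes when $x\in Z$, and satisfies*
$$\sum_{x\in S}\varphi(x,S\setminus\{x\})\leqslant L\quad\text{for every }S\subseteq X.$$
*If $Z$ consists of $s\geqslant0$ independent uniform draws from $X$, then with high probability*
$$\sum_{x\in X}\varphi(x,Z)=O\!\left(\frac{L|X|\log n}{s+1}\right).$$

*Proof.* Make $s+1$ draws, and evaluate $\varphi$ at each draw against the set of the other draws. Repeated elements contribute zero, so these values sum to at most $L$. By symmetry, the expectation of $\sum_x\varphi(x,Z)$ is at most $L|X|/(s+1)$.

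Now split the draws of $Z$ into $r=\lceil c\log n\rceil$ batches of size $\lfloor s/r\rfloor$, ignoring leftovers. By Markov's inequality, each batch alone gives a sum of at most $2rL|X|/(s+1)$ with probability at least $1/2$. By monotonicity, one such batch suffices. ∎

We also use norm estimation [2] and $\ell_0$-sampling [15]. We call the combined sketching matrix a *probe*.

**Lemma 9.** *There is a random $n\times O(\log^2n)$ integer matrix $S$ with $O(\log n)$-bit entries, which can be sampled in near-linear time, such that the following holds for every fixed $v\in\{-1,0,1\}^n$. From $v^TS$, in polylogarithmic time, one can estimate the support size of $v$ within a factor $1\pm\frac1{20}$ and, if $v\neq0$, draw a uniform element of its support. These guarantees hold up to an error of $n^{-c}$ in total variation.*

*Proof.* Use $O(\log n)$ columns of independent random signs to estimate $\|v\|_2^2$ by a median of means.

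For each $0\leqslant j\leqslant\lceil\log n\rceil$, take $O(\log n)$ random sets $J\subseteq[n]$ of density $2^{-j}$. With high probability, one of them meets a nonempty support in exactly one element. For each $J$, record the sums over $y\in J$ of $v(y)$, $yv(y)$, and $r_yv(y)$, where the $r_y$ are uniform in a sufficiently large polynomial range. The first two sums propose a single entry and its sign. The third tests the proposal, since a wrong proposal is accepted only if a nonzero linear form in the $r_y$ vanishes. The first isolated element is uniform by symmetry. ∎

## 3 Private sets in matrices of small factorization norm

In this section, $E$ is a 0/1 matrix with at most $n$ rows and columns, and $\gamma_2(E)\leqslant\Gamma$ for a fixed function $1\leqslant\Gamma(n)\leqslant n^{o(1)}$. All $o(1)$ terms depend only on this function and on the fixed constants. We write $E_x$ for the support of row $x$.

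A set $W$ of 1-entries is viewed as a bipartite graph without isolated vertices. The *volume* $\operatorname{vol}(S)$ of a vertex set is the sum of its degrees. We put $\mu(x)=\deg(x)/|W|$ on rows and $\nu(y)=\deg(y)/|W|$ on columns.

**Lemma 10.** *Fix $\beta>0$. Let $W$ be a nonempty set of 1-entries with $\sum_{x,y}\mu(x)\nu(y)E[x,y]\leqslant n^{-\beta}$. Then $W$ has a nonempty vertex set $S$ with $\operatorname{vol}(S)\leqslant n^{-\beta/3}|W|$ that spans at least $n^{-o(1)}\operatorname{vol}(S)$ edges.*

*Proof.* We first show that $W$ has many large singular values. Let $Q[x,y]=(\deg(x)\deg(y))^{-1/2}$ on $W$, and $0$ elsewhere. Its singular values are at most 1. Let $\widetilde E[x,y]=\sqrt{\mu(x)\nu(y)}E[x,y]$. Then
$$\langle Q,\widetilde E\rangle=1,\qquad\|\widetilde E\|_*\leqslant\Gamma,\qquad\|\widetilde E\|_F\leqslant n^{-\beta/2}.$$
Suppose that $Q$ has $r$ singular values above $\lambda=1/(2\Gamma)$. Splitting its singular value decomposition at $\lambda$ gives $1\leqslant\sqrt r\,n^{-\beta/2}+\lambda\Gamma$. Thus $r\geqslant n^\beta/4$.

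The rest follows the method of [4, 24]. Let $P$ be the random-walk operator of $W$. Means, norms, and inner products now refer to the stationary measure $\omega(v)=\deg(v)/(2|W|)$. The operator $P$ is a self-adjoint contraction, and the nonzero singular values of $Q$ are among its eigenvalues. Set $t=\lfloor\beta\ln n/(4\ln(2\Gamma))\rfloor$, which tends to infinity. With $\delta_v=\mathbf 1_v/\omega(v)$, we have
$$\sum_v\omega(v)\|P^t\delta_v\|^2=\operatorname{tr}P^{2t}\geqslant r\lambda^{2t}\geqslant n^{\beta/2}/4.$$
Choose $v$ with $\|P^t\delta_v\|^2\geqslant n^{\beta/2}/4\geqslant1$, and put $f_s=P^s\delta_v$. These functions are nonnegative and have mean 1. Their norms are non-increasing, and $\|f_0\|^2\leqslant2n^2$. So some $s<t$ satisfies
$$\|f_{s+1}\|^2\geqslant\kappa\|f_s\|^2,\qquad\text{where }\kappa=(2n^2)^{-1/t}=n^{-o(1)}.$$

Let $f=f_s+f_{s+1}$ and $N=\|f\|^2$. Then $f$ has mean 2, and $n^{\beta/2}/4\leqslant N\leqslant4\|f_s\|^2$. For a uniformly random oriented edge $uu'$,
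$$\mathbb E[f(u)f(u')]=\langle f,Pf\rangle\geqslant\|f_{s+1}\|^2\geqslant\kappa N/4.$$
Obtain $g$ from $f$ by setting to zero all values below $a=\kappa N/32$. This lowers the expectation by at most $4a$, so $\mathbb E[g(u)g(u')]\geqslant\kappa N/8$. Since $\mathbb E[\max(g(u),g(u'))^2]\leqslant2N$, the Cauchy–Schwarz inequality gives
$$\mathbb E[\min(g(u),g(u'))^2]\geqslant\frac{\kappa^2N}{128}\geqslant\frac{\kappa^2}{128}\|g\|^2.$$

Write both sides as integrals over the level sets $\{g^2>z\}$, $z\geqslant0$. Some nonempty level set $S$ then satisfies $\mathbb P[u,u'\in S]\geqslant\kappa^2\omega(S)/128$. It spans at least $\kappa^2\operatorname{vol}(S)/256$ edges. Finally, $f\geqslant a$ on $S$, so $\omega(S)\leqslant2/a\leqslant n^{-\beta/2+o(1)}$. ∎

**Lemma 11.** *Fix $\theta>0$, and let $Y$ be the column set of $E$. Suppose that sets $P_x\subseteq E_x$ satisfy $|P_x\cap E_z|\leqslant n^{-\theta}|P_x|$ for all distinct rows $x,z$. Then $\sum_x|P_x|\leqslant n^\theta|Y|$.*

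*Proof.* Suppose not, and consider the bipartite graph with edges $xy$ for $y\in P_x$. Give row $x$ the *price* $|P_x|$, and give every column the price $n^\theta$. Call a nonempty subgraph *$\sigma$-rich* if the degree of each of its vertices exceeds $\sigma$ times its price.

If a vertex set spans more than $\sigma$ times its total price in edges, then it contains a $\sigma$-rich subgraph. Indeed, repeatedly deleting vertices that violate the condition cannot remove all edges. In particular, our graph has a $\frac12$-rich subgraph.

Let $W$ be $\sigma$-rich with $\sigma\geqslant n^{-o(1)}$, and let $z$ be one of its rows. The degrees of the rows give $\sum_{x\in V(W)}|P_x|\leqslant|W|/\sigma$. The degrees of the neighbors of $z$ give $|W|\geqslant\deg(z)\,\sigma n^\theta$. Therefore
$$\nu(E_z)\leqslant\frac{1}{|W|}\Big(\deg(z)+n^{-\theta}\sum_{x\in V(W)}|P_x|\Big)\leqslant\frac{2n^{-\theta}}{\sigma}\leqslant n^{-\theta/2}.$$
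Lemma 10 thus applies with $\beta=\theta/2$. The set it returns has volume at least $\sigma$ times its price. Hence $W$ contains an $n^{-o(1)}$-rich subgraph with at most $n^{-\theta/6}|W|$ edges.

Repeat this $\lfloor12/\theta\rfloor+1$ times. As this number is constant, the richness remains $n^{-o(1)}$ throughout. We end with a rich subgraph that has fewer than one edge, a contradiction. ∎

## 4 Querying cells in a sparse representation

Intermediate factorizations will have large coefficients, so we compute them modulo a prime. Fix an $O(\log n)$-bit prime $p$ that exceeds $2n$ times the largest possible absolute value of an entry of a probe. It can be found by random search.

For $\tau\geqslant2$, a *$\tau$-sparse representation* of a 0/1 matrix $A$ is a congruence $A\equiv UV\pmod p$ in which every row of $U$ and every column of $V$ has at most $\tau$ nonzero entries. These are stored as lists. The columns of $U$ and the rows of $V$ are indexed by the *inner indices*. A representation restricts to every submatrix, and a $\tau$-factorization is a $\tau$-sparse representation.

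We use the algebraic form of the Sauer–Shelah lemma; see Smolensky [23].

**Lemma 12.** *If $\Pi\subseteq\{0,1\}^k$ shatters no set of $D+1$ coordinates, then every function $\Pi\to\mathbb F_p$ is a polynomial of degree at most $D$.*

*Proof.* On any set $T$ of more than $D$ coordinates, some pattern is missing. Its indicator vanishes on $\Pi$, and equals plus or minus the product of the variables of $T$, plus terms of lower degree. So every multilinear monomial of degree above $D$ can be reduced. ∎

From here on, *constants hidden in exponents depend only on $d$.*

**Lemma 13.** *Suppose that we are given a $\tau$-sparse representation of $M[X,Y]$, and integer weights $w$ on $Y$ with $\sum_y|w(y)|<p/2$. After preprocessing in time $|Y|(\tau\log n)^{O(1)}$, each of the following takes time $((k+1)\tau\log n)^{O(1)}$ for a list $\Lambda$ of $k$ rows of $X$:*

1. *listing the patterns of the cells of $\Lambda$ in $Y$, with their sizes and total weights;*
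2. *finding the $j$th smallest element of a given cell;*
3. *writing a function determined by $\Lambda$ as a polynomial over $\mathbb F_p$, of degree at most $d$, in the rows of $\Lambda$.*

*The same holds with rows and columns exchanged.*

*Proof.* Build a balanced binary tree over $Y$, and identify each node with its set $J$ of leaves. For every node $J$ and every tuple $(i_1,\dots,i_e)$ of $e\leqslant d+1$ inner indices, store
$$\sum_{y\in J}w(y)V[i_1,y]\cdots V[i_e,y]$$
in a search tree if it is nonzero. Do the same with unit weights. A column contributes to $\tau^{O(1)}\log n$ of these sums, which gives the preprocessing time. By expanding the product, any *moment* $\sum_{y\in J}w(y)x_1(y)\cdots x_e(y)$ with $e\leqslant d+1$ can now be computed with $\tau^e$ lookups.

Fix a node $J$. We compute inductively the set $\Pi_i$ of patterns that the first $i$ rows of $\Lambda$ realize on $J$. It is contained in $\Pi_{i-1}\times\{0,1\}$. The latter set has size at most $2(k+1)^d$ and shatters no $d+2$ coordinates. By Lemma 12, the number of columns with a given candidate pattern is a linear combination of unit-weight moments of degree at most $d+1$. Gaussian elimination finds these combinations. The same combinations give the weights, and the choice of $p$ lets us read both as integers.

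Item 1 is the case $J=Y$. For item 2, descend the tree using the cell sizes in the children. Item 3 follows from item 1, Lemma 12, and Gaussian elimination. ∎

In particular, we can count, sample, and enumerate any set determined by few rows. Given few columns, we can also list the patterns that a preprocessed set of rows has on them, with one row for each pattern. We always list patterns lexicographically. The answers to items 1 and 2 then depend on $M$ but not on its representation.

## 5 Recompression and prediction of rows

Fix an integer $h\geqslant2$, and put $\alpha=1/h$ and $\delta=\alpha^3$. The next lemma replaces every row by one of few leaders, and covers the differences by small sets that overlap little on average.

**Lemma 14.** *Let $X,Y\subseteq[n]$ be nonempty. There is a set of at most $n^{2d\alpha}$ leaders in $X$ and, for each $x\in X$, a leader $\pi(x)$, a core $C_x\subseteq Y$, and sets $\Lambda_x\subseteq D_x\subseteq X$, such that:*

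1. *$|C_x|<n^{-\alpha}|Y|$ and $\sum_x|C_x|\leqslant n^\delta|Y|$;*
2. *$x$ and $\pi(x)$ agree on $Y\setminus\big(C_x\cup\bigcup_{z\in\Lambda_x}C_z\big)$;*
3. *$\pi(x)\in D_x$, $|D_x|+1\leqslant n^\delta$, and $x\notin D_x$ unless $x$ is a leader;*
4. *$C_z$ is determined by $D_x$ for every $z\in\Lambda_x$, and $C_x$ is determined by $D_x\cup\{x\}$.*

*From a $\tau$-sparse representation of $M[X,Y]$, these objects can be computed with high probability in time $(|X|+|Y|)(\tau n^\alpha)^{O(1)}$.*

*Proof.* Every submatrix has an $n$-sparse representation, so it is enough to give the algorithm. Put $\rho=\delta/3$ and $\theta=\rho^2$.

**Algorithm.** Draw $O(n^\alpha\log n)$ uniform columns of $Y$, and group the rows by their patterns on these columns. Pick a leader in each group, and let $\pi(x)$ be the leader of the group of $x$. Let $E_x$ be the set of columns of $Y$ on which $x$ and $\pi(x)$ differ.

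Set $X_0=X$. While $X_i\neq\emptyset$, let $X_{i+1}$ consist of $\lfloor n^{-\rho}|X_i|\rfloor$ independent uniform draws from $X_i$. The rows of $X_i\setminus X_{i+1}$ have *level* $i$. All levels are at most $1/\rho$.

For each row $x$ of level $i$, start with $C=E_x$ and repeat the following while $C\neq\emptyset$. Draw $O(n^\theta\log n)$ uniform columns of $C$. If some $E_z$ with $z\in X_{i+1}$ contains at least an $n^{-\theta}/2$ fraction of the draws, replace $C$ by $C\setminus E_z$ and call $z$ a *parent* of $x$. Otherwise stop.

Let $C_x$ be the final set $C$. Let $\Lambda_x$ consist of the parents of $x$, their parents, and so on. Put $D_x=\Lambda_x\cup\pi(\Lambda_x)\cup\{\pi(x)\}$.

**Correctness and running time.** Lemma 7 bounds the number of leaders. With high probability, the first sample distinguishes any two rows that differ on at least $n^{-\alpha}|Y|$ columns. Thus $|C_x|\leqslant|E_x|<n^{-\alpha}|Y|$.

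By Chernoff bounds, with high probability every parent removes at least an $n^{-\theta}/4$ fraction of $C$, and at the end
$$|C_x\cap E_z|\leqslant n^{-\theta}|C_x|\quad\text{for all }z\in X_{i+1}.\tag{1}$$
So a row has $O(n^\theta\log n)$ parents, all of higher level. It follows that $x\notin\Lambda_x$ and $|\Lambda_x|\leqslant n^{\theta/\rho+o(1)}=n^{\rho+o(1)}$, which gives item 3. The set $E_x$ is covered by $C_x$ and the sets $E_z$ of its parents, so item 2 follows by downward induction on the level. Item 4 holds because a core is determined by its row, the parents of that row, and their leaders.

It remains to bound the total size of the cores. The matrix $E$ with rows $E_x$ is the entrywise square of a difference of two row selections of $M[X,Y]$. Hence $\gamma_2(E)\leqslant4\gamma_2(M)^2\leqslant n^{o(1)}$. Let $\varphi(x,Z)$ be the largest size of a set $P\subseteq E_x$ with $|P\cap E_z|\leqslant n^{-\theta}|P|$ for all $z\in Z$. By Lemma 11, applied to each $E[S,Y]$, this function satisfies the hypotheses of Lemma 8 with $L=n^\theta|Y|$. By (1), we have $|C_x|\leqslant\varphi(x,X_{i+1})$ at level $i$. Each level therefore contributes $O(n^{\theta+\rho}\log n)|Y|$, and item 1 follows.

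Every intermediate set $C$ is determined by $O(n^\theta\log n)$ rows, so Lemma 13 lets us sample and enumerate it. To find a parent, go through the leaders $u$ and list the patterns of the rows of $X_{i+1}\cap\pi^{-1}(u)$ on the drawn columns. For each $i$ these row sets are disjoint, and each is preprocessed once. The time bound follows. ∎

We use this lemma twice. The first use is recompression, where the sparsity of the output does not depend on $\tau$.

**Lemma 15.** *From a $\tau$-sparse representation of $M[X,Y]$, an $n^{O(\alpha)}$-factorization of $M[X,Y]$ can be computed with high probability in time $n(\tau n^\alpha)^{O(1)}$.*

*Proof.* **Algorithm.** An *instance* consists of a nonempty set $Y'\subseteq Y$ and a family of *requests*. A request is an integer function on $Y'$, given with a list of rows that determines it. The root instance is $Y$, with one request for each row of $X$.

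Apply Lemma 14 to $Y'$ and the set of all rows appearing in its requests. Add to $V$, as new rows, the indicators of the cells that the leaders define in $Y'$. There are $n^{O(\alpha)}$ such cells.

Consider a request $f=\Phi(x_1,\dots,x_k)$, where $\Phi$ is zero on unrealized patterns. Put
$$f_0=\Phi(\pi(x_1),\dots,\pi(x_k)),\qquad I=\bigcup_{i\in[k]}\big(\{x_i\}\cup\Lambda_{x_i}\big).$$
For $z\in I$, define $f_z$ on $C_z$ as follows. If $z$ is the least element of $I$ whose core contains $y$, then $f_z(y)=f(y)-f_0(y)$. Otherwise $f_z(y)=0$. Extending each $f_z$ by zero, item 2 of Lemma 14 gives
$$f=f_0+\sum_{z\in I}f_z.$$
The function $f_0$ is an integer combination of the cells just added to $V$. Record its coefficients in $U$, in the row from which the request originates. Pass each $f_z$ with $C_z\neq\emptyset$ to the child instance on $C_z$. This child is shared by all requests of the current instance.

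**Correctness and running time.** By item 1 of Lemma 14, all instances have depth less than $h$. Unfolding the displayed identity gives $M[X,Y]=UV$.

By items 3 and 4, $f_z$ is determined by $\bigcup_i(\{x_i\}\cup D_{x_i})$. This set contains $I$ and has at most $kn^\delta$ rows. So a request at depth $j$ is determined by at most $n^{j\delta}$ rows, has values bounded by $2^j$, and generates at most $n^{h\delta}$ requests. A row of $X$ thus gives rise to at most $n^{h^2\delta}=n^\alpha$ requests at each depth. Its row in $U$ has $\ell_1$-norm $n^{O(\alpha)}$.

The column sets at depth $j$ have total size at most $n^{j\delta}|Y|\leqslant n^\alpha|Y|$. A column of $V$ receives one 1 for each instance containing it. Hence at least half of the columns have at most $2hn^\alpha$ ones. Keep the factorization for these columns, and restart on the others with new inner indices. After $O(\log n)$ rounds, this gives the required factorization.

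The table of each new request is found by listing its cells with Lemma 13 and evaluating it at one column per cell. The bounds above on the requests and column sets then give the running time. ∎

The second use is a bound on how well rows predict each other. Put $k=\lfloor n^\alpha\rfloor$. For a function $x\colon Y\to\{0,1\}$ and a set $Z$ of rows, let $\operatorname{err}_Y(x,Z)$ be the least number of columns of $Y$ on which $x$ differs from a 0/1 function determined by at most $k$ rows of $Z$.

**Lemma 16.** *For all $X,Y\subseteq[n]$, we have $\sum_{x\in X}\operatorname{err}_Y(x,X\setminus\{x\})\leqslant n^{(2d+1)\alpha}|Y|$.*

*Proof.* We prove the following by induction on $j\leqslant h+1$. If $|Y|<n^{j\alpha}$, then every $x\in X$ has a predictor on $Y$ determined by at most $(2n^\delta)^j$ other rows of $X$, and these predictors make at most $L_j|Y|$ errors in total, where $L_j=n^{2d\alpha}(3n^\delta)^j$. The case $j=h+1$ implies the lemma, since $(h+1)\delta<\alpha$.

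The claim is trivial when $X$ or $Y$ is empty, which covers $j=0$. Otherwise apply Lemma 14, and apply the induction hypothesis to $X$ and each core. Predict the leaders by zero. Predict any other row $x$ at column $y$ as follows. If $y\in C_z$ for some $z\in\Lambda_x$, take the least such $z$ and use the predictor of $x$ on $C_z$. Otherwise use $\pi(x)(y)$.

This predictor is determined by $D_x$ and the rows of at most $n^\delta$ earlier predictors. These are at most $(2n^\delta)^j$ rows, and $x$ is not among them. Each of its errors lies in $C_x$ or is an error of a predictor on a core. The total number of errors is at most
$$n^{2d\alpha}|Y|+\sum_x|C_x|+L_{j-1}\sum_z|C_z|\leqslant L_j|Y|.\qquad∎$$

## 6 Decoding from matrix–vector products

We first show how to find a nearly optimal predictor for a row that is seen only through probes. Functions on $Y$ are extended by zero to $[n]$.

**Lemma 17.** *There is $q=n^{O(\alpha)}$ with the following property. Suppose that we are given a $\tau$-sparse representation of $M[Z,Y]$ and independent probes $S_1,\dots,S_q$, and may preprocess them in time $n(\tau n^\alpha)^{O(1)}$. Let $x\colon Y\to\{0,1\}$ be fixed. From the vectors $x^TS_i$, we can compute in time $(\tau n^\alpha)^{O(1)}$ a 0/1 function $g$ determined by $O(k\log^2n)$ rows of $Z$. With high probability, $g$ differs from $x$ on at most $8\operatorname{err}_Y(x,Z)$ columns.*

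*Proof.* Preprocess as in Lemma 13, using each column of each probe as a weight. For any $g$ determined by few rows, we can then compute $g^TS_i$, and hence $(x-g)^TS_i$. By Lemma 9, this lets us sample the errors of $g$ and estimate their number. Every such operation uses a new probe.

**Algorithm.** Start with an empty list $\Lambda$ and $g=0$, and run $\lfloor\log n\rfloor+1$ phases. Let $F$ be the error set of $g$ at the start of a phase, and stop if it is empty. A *test pair* $(y,y')$ consists of a uniform $y\in F$ and a uniform $y'$ in the current cell of $y$. A function *separates* the pair if it takes different values on $y$ and $y'$. A phase has two steps.

1. Draw $O(k\log n)$ test pairs. List the patterns of $Z$ on their columns, and find a row that separates the most pairs. If it separates at least a $1/(200k)$ fraction, append it to $\Lambda$ and repeat this step.
2. For every cell $A$, let $f_A=|F\cap A|$. Compute estimates $\hat f_A$ with $\sum_A|\hat f_A-f_A|\leqslant|F|/8$. Flip $g$ on the cells with $\hat f_A>|A|/2$.

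**Correctness and running time.** By Chernoff bounds, with high probability every appended row separates a test pair with probability at least $1/(400k)$. Likewise, at the end of step 1, every row of $Z$ separates a test pair with probability at most $1/(100k)$.

Consider the average, over $y\in F$, of the natural logarithm of the size of the cell of $y$. It lies in $[0,\ln n]$. If the cell of $y$ shrinks from $A$ to $A'$, then its term drops by at least $1-|A'|/|A|$. So appending a row lowers the average by at least the separation probability of that row. Step 1 therefore appends $O(k\log n)$ rows per phase.

There are thus $N=n^{O(\alpha)}$ cells at all times. In step 2, $O(N^2\log n)$ samples from $F$ estimate every $f_A/|F|$ within $1/(20N)$. Multiplying by the estimate of $|F|$ gives the required accuracy. This proves the bounds on $q$ and on the running time.

Put $e=\operatorname{err}_Y(x,Z)$, and let $g^*$ attain this error. At the end of step 1, let $B=\sum_A\min(f_A,|A|-f_A)$. As $g$ is constant on cells,
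$$\mathbb P[x(y)\neq x(y')]=\sum_A\frac{f_A}{|F|}\cdot\frac{|A|-f_A}{|A|}\geqslant\frac{B}{2|F|}.$$
The function $g^*$ is determined by at most $k$ rows of $Z$, so it separates a test pair with probability at most $1/100$. Each of $y$ and $y'$ equals any given column with probability at most $1/|F|$. Hence
$$\mathbb P[x(y)\neq x(y')]\leqslant\frac1{100}+\frac{2e}{|F|},$$
and so $B\leqslant|F|/50+4e$. After step 2, the number of errors is at most
$$B+2\sum_A|\hat f_A-f_A|\leqslant|F|/2+4e.$$
The excess over $8e$ thus at least halves in each phase, and is less than 1 after the last one. ∎

*Proof of Theorem 2.* Put $\ell=\lfloor\log n\rfloor+1$ and $L=n^{(2d+2)\alpha}$.

**The matrix $R$.** Set $X^0=[n]$. While $X^i\neq\emptyset$, choose sets $Z^i_1,\dots,Z^i_\ell$, each consisting of $\lfloor|X^i|/(2\ell)\rfloor$ independent uniform draws from $X^i$. Let $X^{i+1}$ be their union. Since $|X^{i+1}|\leqslant|X^i|/2$, at most $\ell$ of the sets $X^i$ are nonempty.

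For each pair $(i,j)$, take $q$ independent *row probes*, with $q$ as in Lemma 17. Also take $O(L\log n)$ independent *column probes*, and set their rows outside $X^i$ to zero. Let $R$ be the concatenation of all these probes. It has $n^{O(\alpha)}$ columns. The product $MR$ contains the value of every row probe on every row of $M$. As $M$ is symmetric, it also contains the value of every column probe of $(i,j)$ on every column of $M[X^i,[n]]$.

**Algorithm.** We process the sets $X^i$ from smallest to largest. At the start of round $i$, we hold a $\tau$-factorization of $M[X^{i+1},[n]]$, where $\tau=n^{O(\alpha)}$ is the bound of Lemma 15. In the first round this matrix has no rows.

Write $X=X^i$ and $Y_1=[n]$. For $j=1,\dots,\ell$, the set $Y_j$ consists of the columns not yet decoded in this round, and we hold a sparse representation of $M[X,[n]\setminus Y_j]$. We perform the following steps with the probes of $(i,j)$.

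1. Using this representation, subtract the contribution of the decoded columns from the values of the row probes. This gives their values on the restriction to $Y_j$ of each $x\in X$.
2. For each $x\in X$, apply Lemma 17 with $Z^i_j$ and $Y_j$ to obtain a predictor $g_x$. Let $H$ be the $X\times Y_j$ matrix with rows $g_x$.
3. Write each $g_x$ as a polynomial of degree at most $d$ in its rows, and expand these rows through the known factorization. This gives a $(\tau n^\alpha)^{O(1)}$-sparse representation of $H$, whose inner indices are tuples of at most $d$ old inner indices.
4. Use it to evaluate the column probes on the columns of $H$, and hence on those of $M[X,Y_j]-H$. Call a column *light* if its estimated number of errors is at most $3L$. Sample $O(L\log n)$ errors from each light column that has any.
5. Restrict the representation of $H$ to the light columns, and correct the errors found. For this, add one inner index per row $x$. It has coefficient 1 in row $x$ of $U$, and entry $1-2g_x(y)$ in $V$ for each error $(x,y)$. Append the result, with new inner indices, to the representation of the decoded columns. Let $Y_{j+1}$ be the set of columns of $Y_j$ that are not light.

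At the end of the round, apply Lemma 15 to obtain a $\tau$-factorization of $M[X,[n]]$.

**Correctness and running time.** The factorization inherited from the previous round depends on the sets $Z^i_j$, so we first address independence. Condition on $X^i$. Consider an ideal run of round $i$ in which the cell queries of Lemma 17 are answered directly from $M$, and all probe values are computed directly. In this run, $Y_j$ is independent of $Z^i_j$ and of the probes of $(i,j)$. Moreover, $H$ is independent of the column probes of $(i,j)$. Cell queries have answers that do not depend on the representation. So, until a failure occurs, the actual run computes the same predictors and the same sets $Y_j$ as the ideal run. It suffices to bound the failure probability of the latter.

By Lemma 16, the function $\operatorname{err}_{Y_j}$ satisfies the hypotheses of Lemma 8. Together with Lemma 17, this shows that with high probability the number of errors in $H$ is
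$$O\big(n^{(2d+1)\alpha}\log^2n\big)\,|Y_j|\leqslant L|Y_j|.$$
At least half of the columns of $Y_j$ therefore have at most $2L$ errors, and they are declared light. Every light column has at most $4L$ errors, so with high probability the samples of step 4 reveal them all. Thus the light columns are decoded exactly, and $|Y_{j+1}|\leqslant|Y_j|/2$.

It follows that $Y_{\ell+1}=\emptyset$. We obtain a $(\tau n^\alpha)^{O(1)}$-sparse representation of $M[X,[n]]$, and Lemma 15, run with new random bits, restores the invariant. Round 0 outputs a $\tau$-factorization of $M$.

The bound $\tau=n^{O(\alpha)}$ is the same in every round. Each step takes time $n(\tau n^\alpha)^{O(1)}$, and so does each recompression. There are $O(\log^2n)$ steps, so the total time is $n^{1+O(\alpha)}$. The constants in these exponents depend only on $d$. Choosing $h=1/\alpha$ large enough in terms of $d$ and $\varepsilon$ finishes the proof. ∎

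## 7 Shortest paths and matrix multiplication via factorizations

**Lemma 18.** *Given a $\tau$-factorization of the adjacency matrix $M$ of an $n$-vertex graph, a shortest-path tree from any source can be computed in time $O(n\tau\log^2n)$. The product of $M$ with a vector over an abelian group takes time $O(n\tau)$.*

*Proof.* Computing $U(Vv)$ takes $O(n\tau)$ additions and subtractions.

For shortest paths we run a breadth-first search. Build a balanced binary tree over $[n]$. For every node $J$ and inner index $i$, maintain the number $a(J,i)$ of undiscovered $y\in J$ with $V[i,y]=1$. The nonzero numbers are kept in a search tree. Discovering a vertex changes $O(\tau\log n)$ of them.

The number of undiscovered neighbors of $x$ in $J$ is $\sum_iU[x,i]\,a(J,i)$. By descending the tree, we find the smallest undiscovered neighbor of $x$, or learn that there is none, in time $O(\tau\log^2n)$. The search makes at most $2n$ such requests. ∎

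*Proof of Theorem 3.* Apply Theorem 2 with a sufficiently small $\varepsilon'>0$, computing $MR$ from the adjacency lists in time $O((n+m)n^{\varepsilon'})$. Items 1 and 2 follow from Lemma 18. Using them $n$ times gives APSP and matrix multiplication. To count triangles, apply Lemma 13 to the two endpoints of each edge, which gives their number of common neighbors. ∎

*Proof of Theorem 4.* Apply Theorem 2 with $\varepsilon/2$. Store $R$, the random choices behind it, and $MR$. Inserting or deleting an edge $xy$ adds or subtracts row $y$ of $R$ in row $x$ of $MR$, and symmetrically. This takes time $O(n^\varepsilon)$. To answer a query, run the decoder and then Lemma 18. ∎

The tree computed in Lemma 18 depends only on the graph and the source. Correct answers therefore reveal nothing about $R$. So Theorem 4 also holds for polynomially many operations chosen adaptively from earlier answers.

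## 8 Semilinear graphs without sparse signed tree models

*Proof of Proposition 1.* By Section 2.1, it suffices to show that the mixed difference of the adjacency matrix has $\Omega(n^2/r)$ nonzero entries under every vertex order. Put ones on the diagonal, which changes only $O(n)$ of these entries, and call the resulting matrix $A$. Thus $A[x,y]=1$ exactly when $x$ and $y$ agree in some coordinate.

Write $x^+$ for the successor of $x$ in the order. There are a coordinate $i$ and a set $I$ of at least $(n-1)/t$ vertices $x$ with $x_i\neq x^+_i$. At least $|I|^2/r$ pairs $(x,y)\in I^2$ satisfy $x_i=y_i$. For such a pair,
$$A[x,y]+A[x^+,y^+]-A[x^+,y]-A[x,y^+]>0,$$
unless $x^+$ agrees with $y$, or $x$ with $y^+$, in some coordinate $j$. Necessarily $j\neq i$.

For fixed $x$ and $j\neq i$, exactly $n/r^2$ vertices $y$ satisfy $y_i=x_i$ and $y_j=x^+_j$. By symmetry, there are at most $2tn^2/r^2$ exceptional pairs. This leaves
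$$\frac{(n-1)^2}{t^2r}-\frac{2tn^2}{r^2}=\Omega(n^{2-1/t})$$
nonzero entries. ∎
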